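\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\begin{document}
\begin{center}\Large\bf
Multiple orthogonality of mixed type, shortest Christoffel-Darboux formulas, and non-intersecting diffusions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Daems and Kuijlaars expressed the kernel of multiple orthogonal polynomials of mixed type, with $p$ and $q$ weights, through a Riemann-Hilbert problem of size $p+q$. We extend their theorem so that interpolation conditions can be added without enlarging the problem, and so that multiplication by $x$ can be replaced by other operators. For non-intersecting Brownian motions with $p$ starting points and $q$ endpoints the size drops to $\min(p,q)$, and one problem gives the kernel at all times. For exponential weights with a polynomial potential of degree $d+1$ the size is $\min(p+q,dp,dq)$. We prove that for large multi-indices no differential operator gives a Christoffel-Darboux formula with fewer terms, except in the Gaussian case with $p+q\le4$, where a commuting operator exists. We also obtain a problem of size at most $2p+2q$ for the non-intersecting paths of an arbitrary one-dimensional diffusion without sticky points.
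\end{abstract}

\section{Introduction}

The $2\times2$ Riemann-Hilbert problem of Fokas, Its and Kitaev \cite{FIK} for orthogonal polynomials was carried over to multiple orthogonal polynomials in \cite{VAGK}, and to those of mixed type by Daems and Kuijlaars \cite{DK}. In the mixed case there are two row vectors of weights $\vec w_1$ and $\vec w_2$, of lengths $p$ and $q$, and two spaces
\begin{align}\label{FG}
F=\spn\{x^iw_{1,j}: i<n_j,\ j\le p\},\qquad G=\spn\{x^lw_{2,k}: l<m_k,\ k\le q\}
\end{align}
of the same dimension $n$. Let $K$ be the kernel of the projection onto $F$ parallel to $G^\perp$. The main result of that paper \cite[Theorem 4.3]{DK} is
\begin{align}\label{DKformula}
K(x,y)=\frac1{2\pi i(x-y)}\begin{bmatrix}0&\vec w_2(y)\end{bmatrix}Y_+^{-1}(y)Y_+(x)\begin{bmatrix}\vec w_1(x)&0\end{bmatrix}^t,
\end{align}
where $Y$ solves a Riemann-Hilbert problem of size $p+q$. Thus $(x-y)K(x,y)$ is a sum of $p+q$ products. For Gaussian weights, $K$ describes at one fixed time the non-intersecting Brownian motions with $p$ starting points and $q$ endpoints.

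Formula \eqref{DKformula} has since been derived from the multi-component KP and Toda hierarchies \cite{AMV,AFM}, and Delvaux \cite{Del} extended it to general weight matrices. The size stays $p+q$ in these works. Other reductions of the kernel involve a matrix whose size grows with the multi-indices \cite{GKM}, or, for $p=q=2$, the resolvent of an integral operator \cite{Joh2}. The application to paths is also special. It extends to squared Bessel paths \cite{KMW}, but it needs the derivatives of the transition density with respect to the starting point to be polynomial combinations of finitely many weights.

In this paper we lower the size and we remove the restriction on the process. The general result is Theorem \ref{main}. It contains \eqref{DKformula}, and it allows any number of interpolation conditions at no cost in size. It has the following consequences.
\begin{itemize}
\item For Brownian motions, a problem of size $\min(p,q)$ gives the full space-time kernel (Theorem \ref{brownian}). In particular, two starting points and arbitrary endpoints lead to a $2\times2$ problem.
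\item For $w_{1,j}=e^{a_jx-V(x)}$ and $w_{2,k}=e^{b_kx}$, with $V$ a polynomial of even degree $d+1$, size $\min(p+q,dp,dq)$ suffices (Corollary \ref{potential}).
\item For every diffusion without sticky points, a problem of size at most $2p+2q$ gives the full space-time kernel (Theorem \ref{diffusion}).
\end{itemize}
Each problem comes with a Christoffel-Darboux formula whose number of terms is its size. It is natural to ask whether an operator of higher order could do better, perhaps with a number of terms independent of $p$ and $q$. Theorem \ref{optimal} answers this. For large multi-indices, $\min(p+q,dp,dq)$ is the exact minimum over all differential operators with smooth coefficients, apart from the cases $d=1$, $p+q\le4$.

Several ideas that we use have a history. Describing an operator by a commutator of small rank is the method of operator identities \cite{Sak}. That a Fourier-Laplace transform can change the size of a problem is familiar from Harnad's duality \cite{Har,Boa} and from the two-matrix model \cite{KM}. Liechty and Wang \cite{LW} used such a transform to express the limiting $4\times4$ tacnode problem through the $2\times2$ problem for Painlev\'e II. Double integrals with a Riemann-Hilbert solution in the integrand were used for tilings by Duits and Kuijlaars \cite{DuK}.

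Sections 2 and 3 set up the polynomials and the Riemann-Hilbert problem. Section 4 has the formula for the kernel, section 5 the Christoffel-Darboux formulas, and section 6 the applications to paths. Table \ref{table} compares the sizes.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|p{5.4cm}|c|c|}\hline
Model & Size in \cite{DK} & Size here\\ \hline\hline
Brownian motions & $p+q$ & $\min(p,q)$\\ \hline
Potential of degree $d+1$ & $p+q$ & $\min(p+q,dp,dq)$\\ \hline
Matrix model with a source having $q$ distinct eigenvalues & $q+1$ & $\min(q+1,d)$\\ \hline
General diffusion & not covered & $2p+2q$\\ \hline
\end{tabular}
\end{center}
\caption{Sizes of the Riemann-Hilbert problems for large multi-indices.}\label{table}
\end{table}

\section{Multiple orthogonality with interpolation conditions}

\subsection{The data}

Let $r\ge1$ and $s\ge0$, and let $\vec\nu=(\nu_1,\dots,\nu_r)$ and $\vec\mu=(\mu_1,\dots,\mu_s)$ consist of positive integers. We write $\Pi_{\vec\nu}$ for the space of row vectors $A=(A_1,\dots,A_r)$ of polynomials with $\deg A_j<\nu_j$. The other data are the following.
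\begin{itemize}
\item An oriented line $\Sigma\subset\mathbb C$ and an $r\times s$ matrix $dW$ of complex measures on $\Sigma$ with finite absolute moments of all orders.
\item A monic polynomial $B$ and a smooth, positively oriented Jordan curve $\Gamma$. Its interior $\Omega$ contains the zeros of $B$, and $\overline\Omega\cap\Sigma=\emptyset$.
\item A column vector $\omega=(\omega_1,\dots,\omega_r)^t$ of functions analytic near $\overline\Omega$, such that $\omega_1$ has no zeros in $\overline\Omega$.
\end{itemize}
We omit $\Sigma$ if $s=0$, and we omit $\Gamma$ and $\omega$ if $B=1$. We always assume
\begin{align}\label{count}
|\vec\nu|=|\vec\mu|+\deg B .
\end{align}

\subsection{Normality}

Let $d\eta$ be a row of $s$ measures on $\Sigma$ with finite absolute moments, and let $h$ be analytic near $\overline\Omega$. We look for $A\in\Pi_{\vec\nu}$ with
\begin{align}
&\int_\Sigma\zeta^l\,\bigl(A(\zeta)\,dW(\zeta)-d\eta(\zeta)\bigr)_k=0,\qquad 0\le l<\mu_k,\quad 1\le k\le s,\label{orth}\\
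&(A\omega-h)/B\ \text{ is analytic in }\Omega .\label{interp}
\end{align}
By \eqref{count} this is a square linear system.

\begin{definition}
The data are \emph{normal} if the system \eqref{orth}--\eqref{interp} is non-singular.
\end{definition}

For $B=1$ and $dW=\vec w_1^{\,t}\vec w_2\,dx$, normality is the hypothesis under which \eqref{DKformula} is proved in \cite{DK}. For $s=0$ the system is a Hermite-Pad\'e interpolation problem in the sense of Mahler \cite{Mah}.

\section{The Riemann-Hilbert problem}

Let $J$ be the $r\times r$ matrix whose first column is $\omega/B$ and whose other columns are the standard basis vectors $e_2,\dots,e_r$. The first column of $J^{-1}$ is $(B,-\omega_2,\dots,-\omega_r)^t/\omega_1$ and its other columns are again $e_2,\dots,e_r$. So $J^{-1}$ is analytic near $\overline\Omega$.

We seek a matrix valued function $Y$ of size $r+s$ such that
\begin{enumerate}
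\item[(1)] $Y$ is analytic in $\mathbb C\setminus(\Sigma\cup\Gamma)$, with continuous boundary values on $\Gamma$;
\item[(2)] $Y_+=Y_-\begin{bmatrix}I_r&W\\0&I_s\end{bmatrix}$ on $\Sigma$, \ and \ $Y_+=Y_-\begin{bmatrix}J&0\\0&I_s\end{bmatrix}$ on $\Gamma$;
\item[(3)] $Y(z)=(I+O(1/z))\diag(z^{\nu_1},\dots,z^{\nu_r},z^{-\mu_1},\dots,z^{-\mu_s})$ as $z\to\infty$.
\end{enumerate}
Since $dW$ need not have a density, we interpret these conditions as follows. Put
\[
(C\eta)(z)=\frac1{2\pi i}\int_\Sigma\frac{d\eta(\zeta)}{\zeta-z},\qquad E=\begin{bmatrix}I_r&CW\\0&I_s\end{bmatrix}.
\]
The jump on $\Sigma$ means that $YE^{-1}$ continues analytically across $\Sigma$ and has at most polynomial growth. Asymptotics are taken along lines perpendicular to $\Sigma$. For smooth, rapidly decaying densities this agrees with the usual meaning.

For a solution $Y$, define $Z=Y$ outside $\Gamma$ and $Z=Y\diag(J^{-1},I_s)$ in $\Omega$, and put
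\[
\cP=Z\begin{bmatrix}I_r\\0\end{bmatrix},\qquad \cQ=\begin{bmatrix}0&I_s\end{bmatrix}Z^{-1}.
\]

\begin{theorem}\label{solution}
For normal data the Riemann-Hilbert problem has a unique solution. The matrices $M=ZE^{-1}$, $\cP$ and $\cQ$ are polynomial, $\det Z=B$, and $\cP\omega/B$ is analytic in $\Omega$.
\end{theorem}

\begin{proof}
By Liouville's theorem, (1) and (2) hold if and only if $Z=ME$ with $M$ polynomial and $\cP\omega/B$ analytic in $\Omega$. Here $\cP$ consists of the first $r$ columns of $M$. The last $s$ columns of $Z$ are then $C(\cP\,dW)$ plus a polynomial, and (3) forces this polynomial to vanish.

Expanding the Cauchy transform in powers of $1/z$, we see that the rest of (3) is equivalent to the following conditions on the rows $\cP_i$ of $\cP$.
\begin{itemize}
\item For $j\le r$ we have $\cP_j-z^{\nu_j}e_j^t\in\Pi_{\vec\nu}$, and for $k\le s$ we have $\cP_{r+k}\in\Pi_{\vec\nu}$.
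\item For $l<\mu_k$ the moment $\int\zeta^l(\cP_i\,dW)_k$ vanishes, except that it equals $-2\pi i$ for the row $r+k$ and $l=\mu_k-1$.
\end{itemize}
So each row solves an inhomogeneous version of \eqref{orth}--\eqref{interp}. Normality gives existence and uniqueness.

By (3) and \eqref{count}, $\det Z=\det M$ is a monic polynomial of degree $\deg B$. In $\Omega$ the function $\det Y=\omega_1\det Z/B$ is analytic. Hence $\det Z=B$, and $\det Y=\omega_1\ne0$ in $\Omega$. Finally $\cQ=\begin{bmatrix}0&I_s\end{bmatrix}M^{-1}$ is rational, with poles at most at the zeros of $B$. In $\Omega$ it equals $\begin{bmatrix}0&I_s\end{bmatrix}Y^{-1}$, so it has no poles.
\end{proof}

\section{The kernel}

\subsection{The general formula}

\begin{theorem}\label{main}
For normal data, and $z\notin\Sigma\cup\overline\Omega$, the solution of \eqref{orth}--\eqref{interp} is
\begin{align}\label{mainformula}
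A(z)=\frac1{2\pi i}\int_\Sigma d\eta(\zeta)\,\frac{\cQ(\zeta)\cP(z)}{z-\zeta}
+\frac1{2\pi i}\oint_\Gamma\frac{h(\zeta)}{B(\zeta)}\,\frac{e_1^tY_+^{-1}(\zeta)\cP(z)}{z-\zeta}\,d\zeta .
\end{align}
\end{theorem}

\begin{proof}
The first row of $J$ is $(\omega_1/B)e_1^t$. Therefore in $\Omega$
\[
U:=\frac hB\,e_1^tY^{-1}=\frac h{\omega_1}\,e_1^tZ^{-1}.
\]
Define $A$ by \eqref{mainformula}. Then $A=(H_1+H_2)\cP$ with
\[
H_1(z)=\frac1{2\pi i}\int_\Sigma\frac{d\eta(\zeta)\cQ(\zeta)}{z-\zeta},\qquad
H_2(z)=\frac1{2\pi i}\oint_\Gamma\frac{U(\zeta)}{z-\zeta}\,d\zeta .
\]
As $\cQ$ is polynomial, $H_1+(C\eta)\cQ$ is polynomial. Outside $\Gamma$, the function $H_2$ is the sum of the principal parts of $U$ at the zeros of $B$. We continue it as a rational function, so that $H_2-U$ is analytic in $\Omega$. Since $UM=(h/\omega_1)e_1^tE^{-1}$ is analytic in $\Omega$, the product $H_2M$ has no poles and is polynomial.

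Using $Z=ME$ and $\cQ Z=\begin{bmatrix}0&I_s\end{bmatrix}$, we conclude that $A$ is polynomial and
\[
(H_1+H_2)Z=\begin{bmatrix}A&\ C(A\,dW-d\eta)+\text{polynomial}\end{bmatrix}.
\]
We have $H_1+H_2=O(1/z)$. By (3), entry $j\le r$ of this row is $O(z^{\nu_j-1})$ and entry $r+k$ is $O(z^{-\mu_k-1})$. This gives $A\in\Pi_{\vec\nu}$ and \eqref{orth}.

In $\Omega$ we have $U\cP\omega=h$. Thus $A\omega-h=(H_1+H_2-U)\cP\omega$, which is divisible by $B$ by Theorem \ref{solution}. This is \eqref{interp}.
\end{proof}

Below $\langle f,g\rangle$ is the integral of $fg$. If $F$ and $G$ have an invertible Gram matrix, then $K(x,y)=\sum_{i=1}^n\phi_i(x)\psi_i(y)$, where $\phi_i\in F$ and $\psi_i\in G$ are any bases with $\langle\phi_i,\psi_l\rangle=\delta_{il}$.

\subsection{Self-adjoint operators}

Let $T$ be a self-adjoint operator on a real space $L^2(m)$. Let $f_1,\dots,f_r$ and $g_1,\dots,g_s$ lie in the domain of every power of $T$, and let
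\[
F=\spn\{T^if_j:i<\nu_j\},\qquad G=\spn\{T^lg_k:l<\mu_k\},\qquad|\vec\nu|=|\vec\mu| .
\]
We take $B=1$, $\Sigma=\mathbb R$, and the spectral measures $W_{jk}(\Delta)=\langle1_\Delta(T)f_j,g_k\rangle$. Since $\cQ(z)\cP(z)=0$, the matrix
\[
\cK(z,\zeta)=\frac{\cQ(\zeta)\cP(z)}{2\pi i(z-\zeta)}
\]
is polynomial in both variables.

\begin{corollary}\label{selfadjoint}
Suppose that the matrix $H_{(j,i),(k,l)}=\langle T^if_j,T^lg_k\rangle$ is invertible. Then
\begin{align}
\cK_{kj}(z,\zeta)&=\sum_{i<\nu_j,\ l<\mu_k}(H^{-1})_{(k,l),(j,i)}\,z^i\zeta^l,\label{inverse}\\
K(x,y)&=\sum_{j,k}\cK_{kj}(T_x,T_y)\,f_j(x)g_k(y).\label{KT}
\end{align}
\end{corollary}

\begin{proof}
The entries of $H$ are the moments $\int\lambda^{i+l}dW_{jk}(\lambda)$, so $H$ is the matrix of the system \eqref{orth}. Theorem \ref{main} with $d\eta=\delta_\zeta e_k^t$ gives \eqref{inverse}, and \eqref{KT} follows.
\end{proof}

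When $T$ is multiplication by $x$, formula \eqref{KT} is \eqref{DKformula}. For measures with a density, \eqref{inverse} is due to Delvaux \cite{Del}.

\subsection{Exponential weights}

Let $b_1,\dots,b_q$ be distinct real numbers and
\[
G=\spn\{x^le^{b_kx}:l<m_k\},\qquad B(z)=\prod_{k=1}^q(z-b_k)^{m_k}.
\]
Write $\partial=d/dx$. Let $f_1>0,f_2,\dots,f_r$ be smooth functions which, together with their derivatives, decay faster than any exponential. Put
\[
F=\spn\{(-\partial)^if_j:i<\nu_j\},\qquad\omega_j(z)=\int_{\mathbb R}f_j(x)e^{zx}dx,\qquad|\vec\nu|=\deg B .
\]
Since $\omega_1>0$ on $\mathbb R$, a thin contour $\Gamma$ around the $b_k$ is admissible. We take $s=0$. The problem then has size $r$, whatever the value of $q$, and $Y=\cP$ outside $\Gamma$.

\begin{corollary}\label{exponential}
If the Gram matrix of these spanning sets is invertible, then
\begin{align}\label{double}
K(x,y)=\frac1{(2\pi i)^2}\int_{c-i\infty}^{c+i\infty}dz\oint_\Gamma d\zeta\;e^{y\zeta-xz}\,\frac{e_1^tY_+^{-1}(\zeta)Y(z)\omega(z)}{B(\zeta)(z-\zeta)},
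\end{align}
where the vertical line lies to the right of $\Gamma$.
\end{corollary}

\begin{proof}
The Laplace transform of $f=\sum_jA_j(-\partial)f_j$ is $A\omega$. It is divisible by $B$ exactly when $f\perp G$, so the data are normal. The function $K(\cdot,y)\in F$ satisfies $\langle K(\cdot,y),g\rangle=g(y)$ for $g\in G$. This says that its Laplace transform solves \eqref{interp} with $h(z)=e^{yz}$. Apply Theorem \ref{main} and invert the transform.
\end{proof}

For $r=1$ the problem is solved by $B$ outside $\Gamma$ and $\omega_1$ inside, and \eqref{double} is a double integral of the kind studied in \cite{CZ}.

Now let $V$ be a real polynomial of even degree $d+1$ with positive leading coefficient. Let $a_1,\dots,a_p$ be distinct real numbers, and take in \eqref{FG}
\begin{align}\label{weights}
w_{1,j}(x)=e^{a_jx-V(x)},\qquad w_{2,k}(x)=e^{b_kx}.
\end{align}
Moving any part of $e^{-V}$ to the second family only conjugates $K$ by a function. So \eqref{weights} includes the Gaussian weights of \cite{DK}, and the two families play symmetric roles. The Gram matrix is invertible by Andr\'eief's identity, because real exponential polynomials form Chebyshev systems; compare \cite[Lemma 6.1]{DK}.

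\begin{corollary}\label{potential}
For the weights \eqref{weights}, $K$ is given by a Riemann-Hilbert problem of size at most $\min(p+q,dp,dq)$.
\end{corollary}

\begin{proof}
If $u$ is a polynomial, then $-\partial(uw_{1,j})=((V'-a_j)u-u')w_{1,j}$, so the degree goes up by exactly $d$. The functions $(-\partial)^i(x^lw_{1,j})$ with $0\le l<d$ and $di+l<n_j$ are therefore a basis of $F$. Corollary \ref{exponential} applies to the functions $x^lw_{1,j}$, $l<\min(d,n_j)$, with indices $\lceil(n_j-l)/d\rceil$. Its size is $\sum_j\min(d,n_j)\le dp$. Exchanging the families gives $dq$, and \eqref{DKformula} gives $p+q$.
\end{proof}

The case $p=1$, $a_1=0$ is the Hermitian matrix model with potential $V$ and external source \cite{BK}. Size $d$ suffices there for every source.

\section{The Christoffel-Darboux formula}

\subsection{Counting terms}

Let $f$ be the column of the $f_j$ and $g$ the row of the $g_k$. Formula \eqref{KT} gives
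\begin{align}\label{CD1}
(T_x-T_y)K(x,y)=\frac1{2\pi i}\sum_{i=1}^{r+s}\bigl(\cP(T)f\bigr)_i(x)\,\bigl(g\,\cQ(T)\bigr)_i(y),
\end{align}
where the entries of $\cQ(T)$ act on the $g_k$. Differentiation of \eqref{double} gives
\begin{align}\label{CD2}
(\partial_x+\partial_y)K(x,y)=-\sum_{j=1}^r\bigl(\cP(-\partial)f\bigr)_j(x)\;\frac1{2\pi i}\oint_\Gamma\frac{e^{y\zeta}\,(Y_+^{-1}(\zeta))_{1j}}{B(\zeta)}\,d\zeta .
\end{align}

Let $L=\sum_{i\le\rho}c_i(x)\partial^i$ be a differential operator of order $\rho\ge0$ with smooth complex coefficients on an open interval $I$. Its transpose is $L^t=\sum_i(-\partial)^ic_i$. We define $\tau(L)$ as the least number of products of a function of $x$ and a function of $y$ whose sum is
\[
(L_x-L^t_y)K(x,y),\qquad x,y\in I .
\]
The formula of \cite{DK} is the case $L=x$, and \eqref{CD2} is the case $L=\partial$. We also put $\delta_L(F)=\dim(F+LF)-\dim F$.

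\begin{lemma}\label{rank}
If $F$ and $G$ remain $n$-dimensional on $I$, then
\[
\tau(L)\ge\delta_L(F)+\delta_{L^t}(G).
\]
Equality holds if $L$ is defined on the whole line and $\langle Lf,g\rangle=\langle f,L^tg\rangle$ for $f\in F$, $g\in G$. The same statements hold for a self-adjoint $T$ in place of $L$ and $L^t$.
\end{lemma}

\begin{proof}
We need the rank of the tensor $\sum_i(L\phi_i\otimes\psi_i-\phi_i\otimes L^t\psi_i)$. Choose complements of $F$ in $F+LF$ and of $G$ in $G+L^tG$. The tensor then has a block matrix $\left[\begin{smallmatrix}X_0&X_1\\X_2&0\end{smallmatrix}\right]$, where $X_2$ has rank $\delta_L(F)$ and $X_1$ has rank $\delta_{L^t}(G)$. This proves the inequality. Under the extra hypothesis, choose the complements orthogonal to $G$ and to $F$ respectively. The entries of $X_0$ are then $\langle L\phi_i,\psi_l\rangle-\langle\phi_i,L^t\psi_l\rangle=0$.
\end{proof}

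Operators of positive order can give short formulas only for semiclassical weights.

\begin{proposition}\label{pearson}
Let the weights in \eqref{FG} and the coefficients of $L$ be analytic on $I$, with $\dim F=\dim G=n$ there. Suppose that $\rho\ge1$ and that $\tau(L)+\rho$ is smaller than all $n_j$ and $m_k$. Then $W=\vec w_1^{\,t}\vec w_2$ satisfies a Pearson equation $W'=R_1^tW+WR_2$ with rational matrices $R_1$, $R_2$.
\end{proposition}

\begin{proof}
Let $\mathcal M_1$ and $\mathcal M_2$ be the $\mathbb C(x)$-spans of the two families, and let $w=w_{1,j}$. By Lemma \ref{rank} there are $\rho+1$ independent polynomials $u$ with $L(uw)\in F$. Their Wronskian is a non-zero polynomial. By Cramer's rule the coefficients of the operator $u\mapsto L(uw)$ lie in $\mathcal M_1$.

The two highest coefficients are $c_\rho w$ and $\rho c_\rho w'+c_{\rho-1}w$. As $\mathcal M_1$ has finite dimension, it follows that $c_\rho\mathcal M_1=\mathcal M_1$ and that $c_\rho$ is algebraic. Hence $\vec w_1{}'+\beta\vec w_1=\vec w_1R_1$ with $\beta=c_{\rho-1}/(\rho c_\rho)$ and $R_1$ rational.

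The same argument for $L^t$ gives $c_\rho\mathcal M_2=\mathcal M_2$, and replaces $\beta$ by $c_\rho'/c_\rho-\beta$. The function $c_\rho'/c_\rho$ lies in $\mathbb C(x)[c_\rho]$, so it preserves $\mathcal M_2$. Thus $\vec w_2{}'-\beta\vec w_2=\vec w_2R_2$, and the claim follows.
\end{proof}

\subsection{The shortest formula}

\begin{theorem}\label{optimal}
Consider the weights \eqref{weights} and put $\kappa=\min(p+q,dp,dq)$.
\begin{enumerate}
\item[\rm(a)] One of the operators $x$, $\partial$, $\partial+V'$ has $\tau(L)\le\kappa$.
\item[\rm(b)] Let $L$ have order $\rho$ and not be a constant, and let all $n_j,m_k\ge\rho+p+q$. If $d\ge3$, or $p+q\ge5$, or $\rho\le1$, then $\tau(L)\ge\kappa$.
\item[\rm(c)] If $d=1$ and $p+q\le4$, there is a non-constant $L$ of order at most $5$, with polynomial coefficients, such that $\tau(L)=0$.
\end{enumerate}
\end{theorem}

In (b) the operator may depend on the weights and on the multi-indices. We will use the formal factorization theorem \cite[Theorem 3.1]{PS}: a monic differential operator over the field of formal Puiseux series in $1/x$ is a product of factors $\partial-\xi$ with $\xi$ in that field. By $\deg\xi$ we mean the largest exponent of $x$ in $\xi$.

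\begin{proof}
(a) By Lemma \ref{rank}, the three operators have $\tau$ equal to $p+q$, $\sum_j\min(d,n_j)$ and $\sum_k\min(d,m_k)$.

\medskip
(b) Suppose that $\tau(L)<\kappa$. In particular $\delta_L(F)+\delta_{L^t}(G)<p+q$.

\smallskip
\emph{Step 1: the coefficients are rational.}
There are $\rho+1$ independent polynomials $u$ with $L^t(ue^{b_1x})\in G$. By Cramer's rule, $L^t=\sum_\lambda e^{\lambda x}M_\lambda$ off a finite set. Here the sum is finite, $\lambda$ is real, and each $M_\lambda$ has rational coefficients and order at most $\rho$.

Suppose that the largest $\lambda$ with $M_\lambda\ne0$ is positive, and let $b_k$ be the largest of the $b$'s. Distinct exponentials are independent over $\mathbb C(x)$. So $L^t(ue^{b_kx})\in G$ implies $M_\lambda(ue^{b_kx})=0$, an equation with at most $\rho$ independent solutions. Then $\delta_{L^t}(G)\ge m_k-\rho\ge p+q$, a contradiction. Negative $\lambda$ are excluded in the same way.

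\smallskip
\emph{Step 2: the coefficients are polynomials.}
Number the weights $w_1,\dots,w_{p+q}$, with the first family first, and put $n_{p+k}=m_k$. Let $L_j=w_j^{-1}Lw_j$ for $j\le p$ and $L_j=w_j^{-1}L^tw_j$ for $j>p$. Let $\delta_j$ be the value of $\delta_{L_j}$ on the polynomials of degree less than $n_j$. The weights in each family are independent over $\mathbb C(x)$, so
\begin{align}\label{Delta}
\Delta:=\sum_{j=1}^{p+q}\delta_j=\delta_L(F)+\delta_{L^t}(G)<\kappa\le p+q .
\end{align}
Some $\delta_j$ is therefore zero. The corresponding $L_j$ maps $1,x,\dots,x^\rho$ to polynomials, so it has polynomial coefficients. As every $w_j'/w_j$ is a polynomial, the same holds for $L$ and for all the $L_j$.

\smallskip
\emph{Step 3: a bound for $\delta_j$.}
Let $N_j$ be the largest degree of a coefficient of $L_j$. Let $l_j$ be the least $l$ for which the coefficient of $\partial^l$ has that degree. Give $x^k\partial^l$ the grade $k-l$, and let $S_j\ge N_j-l_j$ be the top grade in $L_j$. Then
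\[
L_jx^i=\pi_j(i)\,x^{i+S_j}+\text{lower powers},
\]
where $\pi_j$ is a non-zero polynomial of degree at most $\min(\rho,N_j-S_j)$.

Suppose $S_j>0$. Consider the monomials $x^i$ with $\max(0,n_j-S_j)\le i<n_j$ and $\pi_j(i)\ne0$. Their images have distinct degrees, all at least $n_j$. Hence $\delta_j\ge\min(S_j,n_j)-\deg\pi_j$. Because $\delta_j<p+q\le n_j-\rho$, we must have $S_j<n_j$, and so
\begin{align}\label{local}
\delta_j\ge S_j-\deg\pi_j\ge2S_j-N_j\ge N_j-2l_j .
\end{align}
The bound $\delta_j\ge N_j-2l_j$ is trivially true if $S_j\le0$.

\smallskip
\emph{Step 4: factorization.}
Write $L=c(x)(\partial-\xi_1)\cdots(\partial-\xi_\rho)$, where $c$ is a polynomial of degree $e$. Put $\lambda_j=a_j-V'$ for $j\le p$, and $\lambda_{p+k}=-b_k$. Then
\begin{align}\label{factors}
L_j=\begin{cases}c\,(\partial-\xi_1+\lambda_j)\cdots(\partial-\xi_\rho+\lambda_j),&j\le p,\\
(-1)^\rho(\partial+\xi_\rho-\lambda_j)\cdots(\partial+\xi_1-\lambda_j)\,c,&j>p.\end{cases}
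\end{align}
We say that the factor $i$ \emph{belongs to} $j$ if $\deg(\xi_i-\lambda_j)<0$. A factor belongs to at most one $j$.

Moving $\partial$ past a coefficient produces terms of lower degree in $x$. So the parts of top degree in $x$ multiply as if $x$ and $\partial$ commuted. It follows that $l_j$ is the number of factors that belong to $j$, and that
\[
N_j=e+\sum_{i=1}^\rho\max\bigl(0,\deg(\xi_i-\lambda_j)\bigr).
\]
This number has one value $N$ for $j\le p$ and one value $N'$ for $j>p$.

Since $\deg(\lambda_j-\lambda_{p+k})=d$ for $j\le p$, every factor contributes at least $d$ to $N$ or to $N'$. A factor that belongs to a member of one family contributes exactly $d$ to the number of the other family. With $\ell=\sum_{j\le p}l_j$ and $\ell'=\sum_{j>p}l_j$ we obtain
\begin{align}\label{NN}
N\ge d\ell',\qquad N'\ge d\ell .
\end{align}

\smallskip
\emph{Step 5: counting.}
We contradict \eqref{Delta}. If $\rho=0$, then $e\ge1$ and $\Delta\ge p+q$. Let $\rho\ge1$. If $\ell=\ell'=0$, then $\Delta\ge pN+qN'\ge d\min(p,q)$. If $\ell>0=\ell'$, then $\Delta\ge qN'\ge dq$, and the case $\ell'>0=\ell$ is symmetric. This settles $\rho\le1$.

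It remains to consider $\ell,\ell'\ge1$. By \eqref{local} and \eqref{NN},
\begin{align}\label{both}
\Delta\ge(dp-2)\ell'+(dq-2)\ell .
\end{align}
For $d\ge3$ this is at least $d(p+q)-4\ge p+q$. So let $d=1$ and $p+q\ge5$. By symmetry we assume $p\le q$, so that $\kappa=p$ and $q\ge3$.

Let $p\ge2$. If $\ell\ge2$, then \eqref{both} gives $\Delta\ge p$. If $\ell=1$, then $l_j=0$ for $p-1$ members of the first family, and these contribute at least $(p-1)\ell'$ to $\Delta$. This is at least $p$ unless $\ell'=1$. In that last case the second family contributes a further $(q-1)N'\ge2$.

\smallskip
\emph{Step 6: the case $d=p=1$, $q\ge4$.}
Now all $\delta_j$ vanish, and \eqref{local} and \eqref{NN} give
\[
qN'\le2\ell'\le2N\le4\ell\le4N' .
\]
Hence $q=4$ and equality holds throughout. So there is an integer $k\ge1$ with $l_1=2k$ and $l_2=\dots=l_5=k$. Moreover $N_j=2l_j$ for all $j$, $e=0$, and every factor belongs to some $j$. By \eqref{local}, $S_j=\deg\pi_j=l_j$. Since $\delta_j=0$, the zeros of $\pi_j$ are $n_j-1,\dots,n_j-l_j$. Their sum $s_j$ satisfies
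\begin{align}\label{sj}
s_j-\binom{l_j}2=l_j(n_j-l_j).
\end{align}

We compute $s_j$ a second time from \eqref{factors}. The part of top grade of a product is the product of the parts of top grade. A factor raises $\deg\pi_j$ by one if $\deg(\xi_i-\lambda_j)\le-1$, and by zero otherwise. As $\deg\pi_j=l_j$, each factor that belongs to $j$ has the form $\xi_i=\lambda_j+\theta_i/x+\text{lower powers}$. The sum of all $\xi_i$ is $-c_{\rho-1}/c$, which is a polynomial. Hence $\sum_i\theta_i=0$.

In $L_j$, the factor $i$ has grade $\epsilon_i=-1$ if it belongs to $j$. It has grade $0$ if it belongs to another member of the same family, and grade $1$ if it belongs to the other family. Letting the factors act in turn on a power of $x$, we find that a factor $i$ belonging to $j$ gives $\pi_j$ the zero
\[
\theta_i-\sum_{i'>i}\epsilon_{i'}\quad\text{if }j=1,\qquad\qquad-\theta_i-\sum_{i'<i}\epsilon_{i'}\quad\text{if }j>1 .
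\]
Let $X$ be the number of pairs $i<i'$ in which $i$ belongs to $1$ and $i'$ does not. Let $\Theta$ be the sum of the $\theta_i$ over the factors that belong to $1$. Adding up the zeros and using $\sum_i\theta_i=0$, we get
\[
s_1-\binom{l_1}2=\Theta-X=\sum_{j=2}^5\Bigl(s_j-\binom{l_j}2\Bigr).
\]
By \eqref{sj} and $n_1=n_2+\dots+n_5=n$, this reads $2k(n-2k)=k(n-4k)$. So $kn=0$, which is the final contradiction.

\medskip
(c) By symmetry let $p\le q$, and let $\omega_1$ be the Laplace transform of $w_{1,1}$, which is the exponential of a quadratic. The transform maps $F$ onto $\omega_1\mathcal F$. Here $\mathcal F$ is spanned by $z^i$, $i<n_1$, and, if $p=2$, by $z^ie^{\alpha z}$, $i<n_2$, for some $\alpha\ne0$. Put $\alpha=0$ if $p=1$. With $B_0=\prod_k(z-b_k)$ define
\[
\mathcal L=B_0\,\partial_z(\partial_z-\alpha)+\sum_{k=1}^q\frac{(1-m_k)B_0}{z-b_k}\,\partial_z+\gamma z .
\]
We take $\gamma=0$ for $p=1$ and $q\le2$, $\gamma=1-n$ for $(p,q)=(1,3)$, and $\gamma=\alpha(n_1-1)$ for $(p,q)=(2,2)$.

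The exponents of $\mathcal L$ at $b_k$ are $0$ and $m_k$, so $\mathcal L$ preserves divisibility by $B$. It also preserves $\mathcal F$. For $p=1$ and $q\le2$ it does not raise degrees. In the other cases it raises them by at most one. For $(1,3)$ the coefficient of $z^{i+1}$ in $\mathcal Lz^i$ is $(i-1)(i+1-n)+2(i+1-n)$, which vanishes at $i=n-1$. For $(2,2)$ this coefficient is $\alpha(n_1-1-i)$, and the coefficient of $z^{i+1}e^{\alpha z}$ in $\mathcal L(z^ie^{\alpha z})$ is $\alpha(i+1-n_2)$.

Let $L$ correspond to $\omega_1\mathcal L\omega_1^{-1}$ under $z\leftrightarrow-\partial$, $\partial_z\leftrightarrow x$. It is non-constant, it has order at most $q+2\le5$, and $LF\subset F$. If a test function $\phi$ is orthogonal to $G$, then so is $L\phi$. Hence $L^tG\subset G$, and Lemma \ref{rank} gives $\tau(L)=0$.
\end{proof}

\begin{remark}
The lower bound on the multi-indices in (b) cannot simply be dropped. If they all equal $1$ and $a_j=b_j=j$, then $\tau(e^x)=2$. For $p=q=1$, the existence of a commuting operator is classical, since the Hermite operator is one.
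\end{remark}

\section{Non-intersecting Brownian motions and diffusions}

Consider a diffusion with a symmetric transition density $P(t,a,x)$ with respect to a measure $m$. Take $n$ independent paths from distinct points $\alpha_i$ at time $0$ to distinct points $\beta_l$ at time $1$, and condition them not to meet. By the theorems of Karlin and McGregor \cite{KMcG} and of Eynard and Mehta \cite{EM}, their positions at times in $(0,1)$ form a determinantal process. With respect to $m$ its kernel is
\begin{align}\label{EM}
K(t,x;t',y)=-1_{t>t'}P(t-t',x,y)+\sum_{i,l=1}^n(H^{-1})_{li}\,u_i(t,x)\,v_l(1-t',y).
\end{align}
Here $u_i(t)=P(t,\alpha_i,\cdot)$, $v_l(t)=P(t,\beta_l,\cdot)$, and $H_{il}=\langle u_i(t),v_l(1-t)\rangle$, which does not depend on $t$. The kernel is unchanged if the $u_i$, or the $v_l$, are replaced by independent linear combinations with constant coefficients.

We study the confluent limit in which $n_j$ of the starting points tend to $a_j$, $j=1,\dots,p$, and $m_k$ of the endpoints tend to $b_k$, $k=1,\dots,q$.

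\subsection{Brownian motions}

Let $P(t,a,x)=(2\pi t)^{-1/2}e^{-(x-a)^2/(2t)}$. Take the Riemann-Hilbert problem with
\[
r=p,\quad s=0,\quad\vec\nu=\vec n,\quad\omega_j(z)=e^{-(z-a_j)^2/2},\quad B(z)=\prod_k(z-b_k)^{m_k}.
\]
It has size $p$ and does not involve time. The contour $\Gamma$ may be any smooth Jordan curve around the $b_k$.

\begin{theorem}\label{brownian}
This problem has a unique solution $Y$. With the vertical line to the right of $\Gamma$, the confluent kernel is
\begin{multline*}
K(t,x;t',y)=-1_{t>t'}P(t-t',x,y)\\
+\frac{(2\pi i)^{-2}}{\sqrt{(1-t)(1-t')}}\int_{c-i\infty}^{c+i\infty}dz\oint_\Gamma d\zeta\;
e^{\frac{(z-x)^2}{2(1-t)}-\frac{(\zeta-y)^2}{2(1-t')}}\,\frac{e_1^tY_+^{-1}(\zeta)Y(z)\omega(z)}{B(\zeta)(z-\zeta)} .
\end{multline*}
Reversing time gives the same formula with a problem of size $q$.
\end{theorem}

\begin{proof}
In the limit, the $u_i$ become $\partial_a^iP(t,a_j,\cdot)$, $i<n_j$, and the $v_l$ become $\partial_b^lP(t,b_k,\cdot)$, $l<m_k$. The limiting matrix $H$ is invertible \cite[Lemma 6.1]{DK}. Its entries are the derivatives of order less than $m_k$ of $u_i(1,\cdot)$ at the points $b_k$. The functions $u_i(1,z)$ are a basis of $\{A\omega:A\in\Pi_{\vec n}\}$, so the data are normal.

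Fix $(t',y)$ and let $u(t,x)$ be the sum in \eqref{EM}. By the description of $H$, the function $u(1,z)=A(z)\omega(z)$ solves \eqref{interp} with $h(z)=P(1-t',z,y)$. Hence it is given by Theorem \ref{main}. Finally,
\[
u(t,x)=\frac1{i\sqrt{2\pi(1-t)}}\int_{c-i\infty}^{c+i\infty}e^{\frac{(z-x)^2}{2(1-t)}}\,u(1,z)\,dz .
\]
For $u=P(t,a,x)$ this is a Gaussian integral, and the general case follows by differentiating in $a$.
\end{proof}

For $p=1$ we recover the double integral of Br\'ezin and Hikami \cite{BH} and Johansson \cite{Joh1}. For $p=2$ the rows of $\cP$ give rational interpolants to a multiple of $e^{(a_2-a_1)z}$ at the endpoints. At a fixed time the weights are those of \eqref{weights} with $d=1$, up to conjugation. So Theorem \ref{optimal} shows in which sense $\min(p,q)$ is best possible.

\subsection{General diffusions}

Now take any regular diffusion on an interval, in its natural scale. We assume that there is no killing in the interior and that the speed measure $m$ has no atoms. Accessible boundary points may be killing or instantaneously reflecting. The points $a_j$ and $b_k$ are interior points. No smoothness of $m$ is assumed. For entrance laws in the smooth case see \cite{AOW}.

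We use the following standard facts \cite[Chapter 4]{IM}. The measure $m$ is finite on compact interior intervals and positive on open intervals. The generator $T=\frac d{dm}\frac d{dx}$ is self-adjoint and non-positive on $L^2(m)$, and $e^{tT}$ has the symmetric continuous kernel $P(t,x,y)$. The resolvent $\cR=(1-T)^{-1}$ has the kernel
\[
\cR(x,y)=\psi_-(\min(x,y))\,\psi_+(\max(x,y)),
\]
where $d\psi_\pm'=\psi_\pm\,dm$ and $\psi_-'\psi_+-\psi_-\psi_+'=1$. Consequently each $u$ in the domain of $T$ is $C^1$ in the interior and satisfies $du'=(Tu)\,dm$. On every compact interior interval,
\begin{align}\label{sobolev}
\sup(|u|+|u'|)\le C\,\|(1-T)u\| .
\end{align}

Put $u^{[2i]}=T^iu$ and $u^{[2i+1]}=(T^iu)'$. Then $du^{[i]}=u^{[i+1]}d\sigma_i$, where $\sigma_i$ is Lebesgue measure for even $i$ and $\sigma_i=m$ for odd $i$. We also use this relation to define $u^{[i]}$ locally. By \eqref{sobolev} there are functions $f_{a,i}(t)\in L^2(m)$ with
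\[
(e^{tT}\phi)^{[i]}(a)=\langle\phi,f_{a,i}(t)\rangle,\qquad\phi\in L^2(m).
\]
They satisfy $f_{a,0}(t)=P(t,a,\cdot)$, $f_{a,1}(t)=\partial_aP(t,a,\cdot)$, and
\begin{align}\label{chain}
f_{a,i}(t+t')=e^{t'T}f_{a,i}(t),\qquad f_{a,i+2}(t)=Tf_{a,i}(t).
\end{align}
The last relation replaces the special structure of the Gaussian. Part (a) of the next lemma follows the theory of generalized divided differences \cite{Kar}.

\begin{lemma}\label{confluence}
Let $t>0$.
\begin{enumerate}
\item[\rm(a)] Let distinct points $\alpha_1,\dots,\alpha_N$ tend to $a$. For each $i<N$, a linear combination of the $P(t,\alpha_l,\cdot)$, with real coefficients independent of $t$, tends to $f_{a,i}(t)$ in $L^2(m)$ and locally uniformly.
\item[\rm(b)] The functions $f_{a_j,i}(t)$, $j\le p$, $i\ge0$, are linearly independent on every open interval.
\item[\rm(c)] For $t<1$, the Gram matrix of the $f_{a_j,i}(t)$, $i<n_j$, and the $f_{b_k,l}(1-t)$, $l<m_k$, is invertible.
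\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rolle's theorem holds: between two zeros of $u^{[i]}$ there is a zero of $u^{[i+1]}$. Let $\chi_i$ be the iterated integral from $a$ against $\sigma_0,\dots,\sigma_{i-1}$, so that $\chi_i^{[l]}(a)=\delta_{il}$ and $\chi_i^{[i]}=1$. A non-zero combination of $\chi_0,\dots,\chi_{N-1}$ has fewer than $N$ zeros. Hence there are unique linear combinations $\gamma_i(u)$ of the values $u(\alpha_l)$ such that $v=u-\sum_{i<N}\gamma_i(u)\chi_i$ vanishes at all the $\alpha_l$.

Suppose that the $\alpha_l$ lie in $I_\varepsilon=[a-\varepsilon,a+\varepsilon]$. Each $v^{[i]}$ with $i<N$ has a zero in $I_\varepsilon$, and $v^{[N]}=u^{[N]}$. Repeated integration gives
\[
|u^{[i]}(a)-\gamma_i(u)|=|v^{[i]}(a)|\le\max\bigl(2\varepsilon,m(I_\varepsilon)\bigr)^{N-i}\sup_{I_\varepsilon}|u^{[N]}| .
\]
For $u=e^{tT}\phi$ the supremum is at most $C\|\phi\|$ by \eqref{sobolev}. As $m$ has no atom at $a$, we get convergence in $L^2(m)$. Applying $e^{tT/2}$ to the result at time $t/2$ gives locally uniform convergence.

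(b) Suppose that a finite sum $u=\sum\gamma_{ji}f_{a_j,i}(t)$ vanishes near $x_0$. Then all $u^{[i]}(x_0)$ vanish. By $2k$ integrations over the interval $I'$ between $x_0$ and $x$,
\[
|u(x)|\le\frac{(|x-x_0|\,m(I'))^k}{(k!)^2}\,\sup_{I'}|u^{[2k]}| .
\]
Since $u$ is in the range of $e^{tT/2}$, we have $\|T^ku\|\le C\,k!\,(2/t)^k$. By \eqref{sobolev} the right-hand side above tends to zero as $k\to\infty$. So $u=0$ everywhere.

Suppose that not all $\gamma_{ji}$ vanish, and let $k$ be maximal such that some $\gamma_{j,2k}$ or $\gamma_{j,2k+1}$ is non-zero. The bounded functional
\[
\phi\mapsto\sum\gamma_{ji}(\cR^{k+1}\phi)^{[i]}(a_j)
\]
vanishes on the range of $e^{tT}$, which is dense, so it is zero. Because $T^i\cR^{k+1}=(\cR-1)^i\cR^{k+1-i}$, it is represented by
\[
(-1)^k\sum_j\bigl(\gamma_{j,2k}\cR(a_j,\cdot)+\gamma_{j,2k+1}\partial_a\cR(a_j,\cdot)\bigr)
\]
plus an element of the range of $\cR$. The displayed function must therefore be $C^1$. But $\partial_a\cR(a_j,\cdot)$ has a jump at $a_j$, while $\cR(a_j,\cdot)$ is continuous and its derivative has a jump at $a_j$. So $\gamma_{j,2k+1}=\gamma_{j,2k}=0$ for all $j$, a contradiction.

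(c) For increasing $\alpha_i$ and $x_l$ we have $\det P(t,\alpha_i,x_l)\ge0$ by \cite{KMcG}. By (a), the determinant of the functions $f_{a_j,i}(t)$ at $x_1<\dots<x_n$ is a limit of real multiples of such determinants. So it does not take both signs.

By (b), the vectors of values of these functions span $\mathbb R^n$ on any open interval. Choosing the points one at a time, we see that the determinant is non-zero on a dense open set. The same holds for the $f_{b_k,l}(1-t)$. By Andr\'eief's identity, the Gram determinant is the integral of the product of the two determinants over $x_1<\dots<x_n$. Hence it is non-zero.
\end{proof}

Let $f_1(t),\dots,f_r(t)$ be the following list of functions. For each $j$ take $P(t,a_j,\cdot)$ with index $\lceil n_j/2\rceil$. If $n_j\ge2$, also take $\partial_aP(t,a_j,\cdot)$ with index $\lfloor n_j/2\rfloor$. These indices form $\vec\nu$. Define $g_1(t),\dots,g_s(t)$ and $\vec\mu$ in the same way from the $b_k$ and $m_k$. Then
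\[
r+s=\sum_j\min(n_j,2)+\sum_k\min(m_k,2)\le2p+2q .
\]
Take $B=1$ and $W_{jk}(\Delta)=\langle1_\Delta(T)f_j(t),g_k(1-t)\rangle$. By \eqref{chain} these measures do not depend on $t\in(0,1)$.

\begin{theorem}\label{diffusion}
The Riemann-Hilbert problem of size $r+s$ with these data has a unique solution. In the confluent limit the kernel \eqref{EM} converges, locally uniformly in $x$ and $y$, to
\[
-1_{t>t'}P(t-t',x,y)+\sum_{j=1}^r\sum_{k=1}^s\cK_{kj}(T_x,T_y)\,f_j(t,x)\,g_k(1-t',y).
\]
For $t=t'$ the limit satisfies the Christoffel-Darboux formula \eqref{CD1}, and the $r+s$ terms in that formula cannot be replaced by fewer.
\end{theorem}

\begin{proof}
By Lemma \ref{confluence}(a), suitable combinations of the $u_i$ and of the $v_l$ converge to the $f_{a_j,i}$, $i<n_j$, and the $f_{b_k,l}$, $l<m_k$. By part (c) the limiting Gram matrix is invertible. So these combinations are eventually independent, and \eqref{EM} converges to the same expression formed with the limit functions.

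By \eqref{chain} the limit functions are the $T^if_j$, $i<\nu_j$, and the $T^lg_k$, $l<\mu_k$. The data are therefore normal, and \eqref{inverse} gives the stated formula. By Lemma \ref{confluence}(b) we have $\delta_T(F)=r$ and $\delta_T(G)=s$. The last claim now follows from Lemma \ref{rank}.
\end{proof}

\begin{remark}
For a general diffusion we have determined the number of terms only for the generator. Theorem \ref{brownian} shows that another operator can do better, and we do not classify the diffusions for which this happens. All our lower bounds concern Christoffel-Darboux formulas. They do not exclude smaller Riemann-Hilbert problems that produce no such formula.
\end{remark}

\end{document}
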